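\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\L{\mathbb L}
\def\bX{\mathbf X}\def\1{\mathbf 1}

\title{Contrast estimation of locally stationary infinite memory processes\\ under contraction alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study kernel M-estimators of the parameter curve of a time varying infinite memory process. The available limit theorems require the Lipschitz coefficients of the model to decay at a polynomial or geometric rate. We show that no rate is needed: it suffices that the model contracts near each point of the curve. Under this condition we prove uniform consistency on the exact range of bandwidths, asymptotic normality at the optimal bandwidth, the minimax rate in uniform norm, and a Gumbel limit which yields simultaneous confidence bands. The range of bandwidths for the bands is optimal up to a power of $\log n$. The main tool is a Fuk--Nagaev inequality of the same form as for independent variables. The results apply to causal affine processes and to Poisson autoregressions.
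\end{abstract}

\section{Introduction}
Local stationarity, in the sense of Dahlhaus \cite{D}, describes time series whose dynamics drift slowly in rescaled time. Kernel likelihood estimation of the drifting parameter was developed for ARCH models by Dahlhaus and Subba Rao \cite{DSR}, and for nonlinear Markov models by Dahlhaus, Richter and Wu \cite{DRW}. Bardet, Doukhan and Wintenberger \cite{BDW} went beyond the Markov case with a time varying version of the chains of \cite{DW},
\begin{equation}\label{model}
X_t=F_{\theta^*(t/n)}\big((X_{t-j})_{j\ge1},\xi_t\big),\quad 1\le t\le n,\qquad X_t=0,\quad t\le0 .
\end{equation}
Their Theorems 3.1 and 3.2 concern the consistency and the asymptotic normality of a localized M-estimator with bandwidth $h$. The Lipschitz coefficients $b_j$ of $F$ must satisfy $\sum b_j<1$ and $\sum j\log j\,b_j<\infty$, the contrast obeys a similar decay condition, and $h$ must be below its optimal order for normality. Uniform consistency under pointwise contraction is left open in their Remark 3.2.

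Later work has strengthened the conclusions, always under a rate of decay. Kristensen and Lee \cite{KL} obtain the pointwise theory of local polynomial estimators when initial values are forgotten geometrically fast. Karmakar, Richter and Wu \cite{KRW} construct simultaneous confidence bands for Markov and GARCH models. The closest results for infinite memory are those of Gao, Peng, Wu and Yan \cite{GPWY}, who treat the Gaussian quasi-likelihood in multivariate causal affine models. For some $s>0$, they need $b_j=O(j^{-2-s})$ and six moments for asymptotic normality. For confidence bands they need $b_j=O(j^{-3-s})$, more than six moments and $nh\gg n^{1/2}$.

The purpose of this paper is to show that the rate of decay plays no role. Suppose that the model contracts near each point of the curve, that the process has $r$ moments, that the contrast grows like a $p$-th power, and that the score has $\nu$ moments. We obtain the following.
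\begin{itemize}
\item The estimator is uniformly consistent on $[0,1]$ if $\liminf nh/n^{p/r}>0$, and this condition cannot be weakened. This answers the question of \cite{BDW}. It also shows that the condition $nh/n^{1/p}\to\infty$ stated there for $r=p$ is not sufficient.
\item For a curve of any smoothness $\rho>0$, asymptotic normality holds up to and including the optimal bandwidth. The uniform error is of order $h^\rho+\sqrt{\log(1/h)/(nh)}+n^{1/\nu}/(nh)$.
\item The studentized maximal deviation has a Gumbel limit. For causal affine models this needs only $r>4$ moments, a smooth enough curve, and $nh\ge n^{4/r}$ up to a power of $\log n$.
\end{itemize}
The remaining logarithmic gap in the last statement is discussed in Remark \ref{gap}.

Without a rate of decay, the stationary approximation of $X_t$ can be arbitrarily slow, so we only use it qualitatively. As in \cite{KL}, we expand the score at $\theta^*(t/n)$, where it is an exact martingale difference. All rates then come from a Fuk--Nagaev inequality, Proposition \ref{FN}. For Lipschitz functionals we combine it with the martingale decomposition of Dedecker and Fan \cite{DeF} and Doukhan and Fan \cite{DoF}. The Fuk--Nagaev bounds in \cite{DoF} require the effect of an innovation to be controlled uniformly over the past, which excludes unbounded volatility, and the inequalities of \cite{AD} concern bounded state spaces. Our Gaussian coupling adapts the martingale embedding used in \cite{EMZ,MS}.

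Section \ref{prel} presents the model, Section \ref{Mesti} the estimator and the main results, and Section \ref{ex} two classes of examples. Sections \ref{dev} and \ref{proofs} contain the proofs.

\section{Preliminaries}\label{prel}
\subsection{Notation}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $\|Z\|_p=(\E|Z|^p)^{1/p}$, and $\Theta\subset\R^d$ is compact.
\item $\R^\infty$ is the set of finitely supported sequences $(x_j)_{j\ge1}$. A \emph{weight} is a summable sequence $w$ of positive numbers. We put $|x|_{w,p}=(\sum_jw_j|x_j|^p)^{1/p}$, $|x|_w=|x|_{w,1}$ and $\mathbb X_{w,p}=\{x:|x|_{w,p}<\infty\}$.
\item Constants $C$ and weights $w$ may change from line to line. They never depend on $n$ or $t$.
\item For a sequence $(Z_t)_{1\le t\le n}$ we set $\|Z\|_{[L]}=L^{-1}\max_I|\sum_{t\in I}Z_t|$, where $I$ ranges over intervals of at most $L$ integers.
\item Statements about non-measurable quantities are understood in outer probability.
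\end{itemize}

\subsection{Local stationary infinite memory processes}
The innovations $\xi_t$ are i.i.d.\ in a standard Borel space. We write $\E_t$ for the expectation given $\mathcal F_t=\sigma(\xi_i,\,i\le t)$. The curve $\theta^*$ is continuous on $[0,1]$ with values in the interior of $\Theta$. We drop the index $n$ and write $\theta_t=\theta^*(t/n)$ and $\bX_t=(X_t,X_{t-1},\dots)$. Fix $r\ge1$.

\medskip\noindent\textbf{Assumption (A$(r)$).} \emph{
(i) Each $u\in[0,1]$ has a neighbourhood $U$, with coefficients $b_j\ge0$ depending on $U$, such that $\sum_jb_j<1$ and, for $\theta\in\theta^*(U)$ and $x,y\in\R^\infty$,
\[
\|F_\theta(x,\xi_0)-F_\theta(y,\xi_0)\|_1\le\sum_jb_j|x_j-y_j|,\qquad \|F_\theta(x,\xi_0)\|_r\le C+\sum_jb_j|x_j| .
\]
(ii) For each $x\in\R^\infty$, the map $u\mapsto F_{\theta^*(u)}(x,\xi_0)$ is continuous in $\L^1$.\\
(iii) The variables $|X_t|^r$, $1\le t\le n$, $n\ge1$, are uniformly integrable.}

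\medskip
By compactness, $[0,1]$ splits into finitely many intervals, each contained in one of the sets $U$. Let $b_j(t)$ be the coefficient attached to the interval containing $t/n$. Then $\sum_jb_j(t)\le B<1$, and $b_j(t)\le\bar b_j$ for a weight $\bar b$.

Conditions (A$_0(\Theta)$) and (A$_1(\Theta)$) of \cite{BDW} ask, for $k=0,1$, that $\sup_\theta|\partial^k_\theta F_\theta(0,\xi_0)|\in\L^r$ and
\begin{equation}\label{Ak}
\Big\|\sup_{\theta\in\Theta}\big|\partial_\theta^kF_\theta(x,\xi_0)-\partial_\theta^kF_\theta(y,\xi_0)\big|\Big\|_r\le\sum_jb_j^{(k)}|x_j-y_j|,\qquad\sum_jb^{(k)}_j<\infty .
\end{equation}
\emph{Pointwise contraction} means that, for each $u\in[0,1]$, \eqref{Ak} holds for $k=0$ and $\Theta=\{\theta^*(u)\}$ with coefficients of sum less than one.

\begin{lem}\label{mom}
Condition (i) implies $\sup_{n,t}\|X_t\|_r<\infty$, so (iii) holds whenever (i) holds with a larger exponent. Conditions (A$_0(\Theta)$), (A$_1(\Theta)$) and pointwise contraction imply (A$(r)$).
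\end{lem}

\subsection{The stationary version}
By \cite{DW}, for each $u$ the recursion with constant parameter $\theta^*(u)$ has a causal, stationary and integrable solution $(\widetilde X_t(u))_{t\in\mathbb Z}$. Here $F$ is extended to $\mathbb X_{\bar b,1}$ by continuity in $\L^1$. We write $\widetilde\bX(u)=(\widetilde X_0(u),\widetilde X_{-1}(u),\dots)$.

\begin{lem}\label{stat}
Assume (A$(r)$). If $t_n\le n$, $t_n\to\infty$ and $t_n/n\to u$, then $\E|X_{t_n}-\widetilde X_{t_n}(u)|\to0$. The variables $|\widetilde X_0(u)|^r$, $u\in[0,1]$, are uniformly integrable.
\end{lem}

\section{M-estimation for infinite memory processes}\label{Mesti}
\subsection{Contrasts and estimators}
\begin{Def}
Let $p\ge1$. A function $G$ belongs to $\mathcal C_p$ if, for some weight $w$, it is continuous on $\mathbb X_{w,p}\times\Theta$ and $|G(x,\theta)|\le C(1+|x|_{w,p}^p)$.
\end{Def}
The class $\mathrm{Lip}_p(\Theta)$ of \cite{BDW} is defined by the inequality
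\begin{equation}\label{Lip}
\E\sup_\theta|G(U,\theta)-G(V,\theta)|\le g\Big(\sup_j\|U_j\|_p\vee\|V_j\|_p\Big)\sum_j\alpha_j\|U_j-V_j\|_p ,\qquad\sum_j\alpha_j<\infty,
\end{equation}
for finitely supported random sequences $U,V$. It is contained in ours.

\begin{lem}\label{incl}
If $G$ is continuous in $\theta$ and satisfies \eqref{Lip} with $g$ locally bounded, then $G$ extends to an element of $\mathcal C_p$.
\end{lem}

\noindent\textbf{Assumption (Co).} \emph{The contrast $\Phi$ is in $\mathcal C_p$, with $1\le p\le r$. For each $u\in[0,1]$, $\theta^*(u)$ is the only minimizer of $\theta\mapsto\E\Phi(\widetilde\bX(u),\theta)$ on $\Theta$.}

\medskip
The kernel $K$ is Lipschitz on $[-1,1]$, positive on $(-1,1)$ and zero outside $[-1,1]$. Throughout,
\[
h=h_n\to0,\qquad m=nh\to\infty,\qquad v_t=v_t(u)=(t/n-u)/h .
\]
Fix $\ell\ge0$, and let $\mathcal P$ be the compact set of polynomial maps of degree at most $\ell$ that send $[-1,1]$ into $\Theta$. Following \cite{KL}, we choose any
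\begin{equation}\label{est}
\widehat P_u\in\arg\min_{P\in\mathcal P}\sum_{t=1}^nK(v_t)\,\Phi\big(\bX_t,P(v_t)\big),\qquad\text{and put}\quad\widehat\theta(u)=\widehat P_u(0).
\end{equation}
For $\ell=0$ this is the estimator of \cite{BDW}.

\subsection{Consistency}
\begin{theo}\label{th1}
Under (A$(r)$) and (Co), $\widehat\theta(u)\to\theta^*(u)$ in probability for each $u\in[0,1]$. If moreover
\begin{equation}\label{band1}
\liminf_{n\to\infty}n^{1-p/r}h>0,
\end{equation}
then $\sup_{u\in[0,1]}|\widehat\theta(u)-\theta^*(u)|\to0$ in probability.
\end{theo}
By Lemmas \ref{mom} and \ref{incl}, pointwise contraction suffices, and both decay conditions of \cite[Theorem 3.1]{BDW} can be dropped. The curve only has to be continuous, and the end points are included.

\subsection{Asymptotic normality and uniform rate}
For $\rho>0$, we write $\theta^*\in C^\rho$ if its derivative of order $\lceil\rho\rceil-1$ is H\"older with exponent $\rho-\lceil\rho\rceil+1$.

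\medskip\noindent\textbf{Assumption (D$(\rho)$).} \emph{We have $\theta^*\in C^\rho$ with $\rho\le\ell+1$. The contrast is twice differentiable in $\theta$, with $\partial_\theta\Phi,\partial^2_\theta\Phi\in\mathcal C_p$. The matrix $\Gamma(u)=\E\,\partial^2_\theta\Phi(\widetilde\bX(u),\theta^*(u))$ is positive definite for all $u\in[0,1]$. Finally,
\begin{equation}\label{mart}
\E\,\partial_\theta\Phi\big((F_\theta(x,\xi_0),x),\theta\big)=0\qquad\text{for }x\in\R^\infty,\ \theta\in\theta^*([0,1]).
\end{equation}}

Condition \eqref{mart} says that the score $S_t=\partial_\theta\Phi(\bX_t,\theta_t)$ is a martingale difference. In \cite{BDW} it is assumed only for almost every stationary past. We need it for every past, which is how it is checked for quasi-likelihood contrasts.

Let $\Sigma(u)=\E[\partial_\theta\Phi\,\partial_\theta\Phi^\top(\widetilde\bX(u),\theta^*(u))]$ and
\[
\psi(v)=(1,v,\dots,v^\ell)^\top,\qquad\mu=\int K\psi\psi^\top,\qquad K^*=K\,\psi^\top\mu^{-1}\psi(0).
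\]
Let $\bar P_u$ be the polynomial of degree at most $\ell$ that minimizes $\sum_tK(v_t)|\theta_t-P(v_t)|^2$, and put $\bar\theta(u)=\bar P_u(0)$. Then $\bar\theta-\theta^*$ is the bias of ordinary local polynomial regression, and it is $O(h^\rho)$ uniformly on $[0,1]$.

\begin{theo}\label{th2}
Assume (A$(r)$), (Co), (D$(\rho)$), and that the $|S_t|^2$ are uniformly integrable. If $nh^{1+2\rho}=O(1)$, then for each $u\in(0,1)$,
\[
\sqrt{nh}\,\big(\widehat\theta(u)-\bar\theta(u)\big)\xrightarrow{\ \mathcal L\ }\mathcal N\big(0,\ \|K^*\|_2^2\,\Gamma(u)^{-1}\Sigma(u)\Gamma(u)^{-1}\big).
\]
\end{theo}

For uniform results we measure the tails of the score as follows.
\begin{Def}
Let $1\le q\le r$. An adapted array $(Y_t)$ is \emph{$q$-dominated} if, for some weight $w$,
\[
(\E_{t-1}|Y_t|^q)^{1/q}\le C\Big(1+\sum_jw_j|X_{t-j}|^{r/q}\Big).
\]
\end{Def}
By Jensen's inequality, $|Y_t|^a$ is then $(q/a)$-dominated for $1\le a\le q$. Under (A$(r)$), $X_t$ is $r$-dominated. Hence $S_t$ is always $(r/p)$-dominated, and in examples it is often better.

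\begin{theo}\label{th3}
Assume (A$(r)$), (Co), (D$(\rho)$), \eqref{band1}, and that $(S_t)$ is $\nu$-dominated. Then
\[
\sup_{u\in[0,1]}|\widehat\theta(u)-\theta^*(u)|=O_\P\Big(h^\rho+\sqrt{\frac{\log(1/h)}{nh}}+\frac{n^{1/\nu}}{nh}\Big).
\]
\end{theo}
If $\nu\ge2+1/\rho$ and $r/p\ge1+1/(2\rho)$, the choice $h=(\log n/n)^{1/(2\rho+1)}$ gives the rate $(\log n/n)^{\rho/(2\rho+1)}$. No estimator does better, even when $X_t=\theta^*(t/n)+\xi_t$ with Gaussian noise \cite[Section 2.6]{T}.

\subsection{Simultaneous confidence bands}
\noindent\textbf{Assumption (R).} \emph{We have $K(\pm1)=0$, and $\Sigma(u)$ is positive definite for all $u\in[0,1]$. For $\theta,\theta'\in\theta^*([0,1])$,
\[
\|F_\theta(x,\xi_0)-F_{\theta'}(x,\xi_0)\|_1\le C(1+|x|_w)|\theta-\theta'| .
\]
For some $\kappa\ge0$, both $G=\partial_\theta\Phi$ and $G=\partial^2_\theta\Phi$ satisfy, for $\theta,\theta'\in\Theta$,
\[
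|G(x,\theta)-G(y,\theta')|\le C(1+|x|_w+|y|_w)^\kappa\big(|x-y|_w+|\theta-\theta'|\big).
\]}

Let $\widehat\Gamma(u)$ and $\widehat\Sigma(u)$ be the averages of $\partial^2_\theta\Phi$ and $\partial_\theta\Phi\,\partial_\theta\Phi^\top$ at the points $(\bX_t,\widehat P_u(v_t))$, with weights proportional to $K(v_t)$. For a fixed $k\times d$ matrix $Q$ of rank $k$, put
\[
\widehat V=Q\widehat\Gamma^{-1}\widehat\Sigma\widehat\Gamma^{-1}Q^\top,\qquad T(u)=\frac{\sqrt{nh}}{\|K^*\|_2}\,\widehat V(u)^{-1/2}Q\big(\widehat\theta(u)-\bar\theta(u)\big).
\]

\begin{theo}\label{th4}
Assume (A$(r)$), (Co), (D$(\rho)$), (R), and that $(S_t)$ is $\nu$-dominated. Put $\tau=\max(p/r,2/\nu)$ and $\bar\rho=\min(\rho,1)$, and suppose that
\begin{equation}\label{band2}
nh\ge n^\tau(\log n)^{12/\bar\rho},\qquad nh^{1+2\rho}=O(\log n).
\end{equation}
Then for every real $z$,
\[
\P\Big(\frac12\sup_{h\le u\le1-h}|T(u)|^2\le\log\frac1h+\frac{k-1}2\log\log\frac1h+\log c_K+z\Big)\longrightarrow e^{-e^{-z}},
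\]
where $c_K=\|(K^*)'\|_2/\big(\sqrt\pi\,\mathsf G(k/2)\,\|K^*\|_2\big)$ and $\mathsf G$ is Euler's gamma function.
\end{theo}
If $nh^{1+2\rho}\log n\to0$, one may replace $\bar\theta$ by $\theta^*$ in $T$. This gives a confidence band for $Q\theta^*$ that can be computed from the data.

\subsection{Sharpness of the bandwidth conditions}
Take $\ell=0$, $\Theta=[1/2,2]$, $\theta^*\equiv1$ and
\begin{equation}\label{cex}
F_\theta(x,\xi)=\theta^{1/p}\xi,\qquad\Phi(x,\theta)=\log\theta+|x_1|^p/\theta,\qquad\E|\xi_0|^p=1,\quad\E|\xi_0|^r<\infty .
\end{equation}
Assumptions (A$(r)$), (Co) and (D$(1)$) hold, and $S_t=1-|\xi_t|^p$ is $\nu$-dominated with $\nu=r/p$.

\begin{prop}\label{sharp}
Let $Z_n=\sup_{1/3\le u\le2/3}|\widehat\theta(u)-1|$ in model \eqref{cex}.
\begin{enumerate}
\item If \eqref{band1} fails, there is a law of $\xi_0$ for which $\limsup\P(Z_n=1)=1$.
\item If $\nu>2$, \eqref{band1} holds and $\liminf n^{1-2/\nu}h\log(1/h)=0$, there is a law of $\xi_0$ for which $Z_n$ is not $O_\P(\sqrt{\log(1/h)/(nh)})$.
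\end{enumerate}
\end{prop}

\begin{Rem}
With $r=p>1$, model \eqref{cex} satisfies all the hypotheses of \cite[Theorem 3.1]{BDW}, while \eqref{band1} fails for every $h\to0$. The uniform part of that theorem is therefore false as stated in the version we cite. Its proof applies the ergodic theorem uniformly over moving windows. For independent variables, such window sums are known to need additional moments \cite{Lai}.
\end{Rem}

\begin{Rem}\label{gap}
Part 1 shows that \eqref{band1} is exact. Part 2 shows that the third term in Theorem \ref{th3} can be dropped, over the whole class of models, exactly when it is dominated by the second. It also shows that, in model \eqref{cex}, no band of the usual width around $\widehat\theta$ can be valid when $nh\log n=o(n^{2/\nu})$. We do not know whether the logarithmic factor in \eqref{band2} can be removed.
\end{Rem}

\section{Examples}\label{ex}
In this section $\Theta$ is convex. A function $f_\theta(x)$ is called \emph{regular} if it and its first two derivatives in $\theta$ are continuous on $\mathbb X_{w,1}\times\Theta$ and Lipschitz in $x$, uniformly in $\theta$. For Theorem \ref{th4} we also ask that $\partial^2_\theta f_\theta(x)$ be Lipschitz in $\theta$ with constant $C(1+|x|_w)$, and that $K(\pm1)=0$. We write $\beta_j(f,\theta)$ for Lipschitz coefficients of $f_\theta$. We assume the usual identifiability conditions, which give the uniqueness in (Co) and make $\Gamma$ and $\Sigma$ positive definite (see \cite{BW,BDW}).

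\subsection{Causal affine processes and Gaussian QMLE}
Let $F_\theta(x,\xi)=f_\theta(x)+M_\theta(x)\xi$, where $\E\xi_0=0$, $\E\xi_0^2=1$, $f$ and $M$ are regular, and $\inf M>0$. Suppose that $\|\xi_0\|_r<\infty$ and
\[
\sum_j\big(\beta_j(f,\theta^*(u))+\|\xi_0\|_r\,\beta_j(M,\theta^*(u))\big)<1\qquad\text{for each }u\in[0,1].
\]
Then (A$(r)$) holds by Lemma \ref{mom}. The contrast $\Phi=\log M_\theta^2+(x_1-f_\theta)^2/M_\theta^2$, with $f$ and $M$ evaluated at $(x_j)_{j\ge2}$, is in $\mathcal C_2$. Its first two derivatives are in $\mathcal C_4$, and
\[
S_t=2(1-\xi_t^2)\frac{\partial_\theta M}M-2\xi_t\frac{\partial_\theta f}M,\qquad|S_t|\le C(1+\xi_t^2)(1+|\bX_{t-1}|_w).
\]
So \eqref{mart} holds and $S_t$ is $(r/2)$-dominated. For $r\ge4$, the $|S_t|^2$ are uniformly integrable.

\begin{cor}
In this model the localized QMLE is uniformly consistent if $r>2$ and $nh\ge n^{2/r}$. Let $\theta^*\in C^\rho$ with $\rho\le\ell+1$. Then Theorem \ref{th2} applies if $r\ge4$, the minimax uniform rate is attained if $r\ge4+2/\rho$, and Theorem \ref{th4} applies with $\tau=4/r$.
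\end{cor}
For instance, the AR$(\infty)$ model with coefficients $a(t/n)j^{-\gamma(t/n)}$ is covered for all $\gamma>1$. Asymptotic normality needs $\gamma>2$ in \cite{BDW}, and the bands of \cite{GPWY} need $\gamma>3$. Coefficients as slow as $1/(j\log^2(j+1))$ are also allowed. For $6<r<8$, the range of bandwidths stated in \cite{GPWY} can go below $nh=n^{4/r}$, while ours does not. Proposition \ref{sharp} with $p=2$ shows that the local constant QMLE loses its usual rate there.

\subsection{Integer valued processes and Poisson QMLE}
Let the $\xi_t$ be unit Poisson processes and $F_\theta(x,\xi)=\xi(\lambda_\theta(x))$. Suppose that $\lambda$ is regular, $\inf\lambda>0$, and $\sum_j\beta_j(\lambda,\theta^*(u))<1$ for each $u$. We have
\[
\|\xi_0(\lambda)-\xi_0(\lambda')\|_1=|\lambda-\lambda'|,\qquad\|\xi_0(\lambda)\|_r\le(1+\varepsilon)\lambda+C_{\varepsilon,r},
\]
so (A$(r)$) holds for every $r$. This is the reason for requiring contraction only in $\L^1$. The contrast $\Phi=\lambda_\theta-x_1\log\lambda_\theta$ and its first two derivatives are in $\mathcal C_3$, and $S_t=(1-X_t/\lambda)\partial_\theta\lambda$ satisfies \eqref{mart}. All four theorems therefore apply, and their lower bounds on $h$ are met as soon as $nh\ge n^\varepsilon$ for some $\varepsilon>0$.

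\section{Moments and deviations of non stationary infinite memory processes}\label{dev}
\subsection{Proofs for Section \ref{prel}}
\begin{proof}[Proof of Lemma \ref{mom}]
Conditioning on the past gives $\|X_t\|_r\le C+B\max_{i<t}\|X_i\|_r$, which proves the first claim.

Now assume (A$_0(\Theta)$), (A$_1(\Theta)$) and pointwise contraction. When $\theta^*(u)$ is replaced by a nearby $\theta$, the $j$-th Lipschitz coefficient in $\L^r$ increases by at most $|\theta-\theta^*(u)|\,b_j^{(1)}$. Hence (i) and (ii) hold, even with $\L^r$ in place of $\L^1$.

It follows that, for each $A_0$, the variables $F_{\theta^*(u)}(x,\xi_0)$ with $u\in[0,1]$ and $\sup_j|x_j|\le A_0$ form a totally bounded subset of $\L^r$. Put $e(A)=\sup_{n,t}\|(|X_t|-A)_+\|_r$. Clipping the past at $\pm A_0$ gives $e(A)\le\varepsilon(A,A_0)+Be(A_0)$, where $\varepsilon(A,A_0)\to0$ as $A\to\infty$. So $e(\infty)\le Be(\infty)$, and (iii) follows.
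\end{proof}

\begin{proof}[Proof of Lemma \ref{stat}]
For $i\ge0$ put $e_i=\limsup_n\E|X_{t_n-i}-\widetilde X_{t_n-i}(u)|$. Then $e=\sup_ie_i<\infty$. For $t=t_n-i$,
\[
\E|X_t-\widetilde X_t(u)|\le\sum_jb_j(t)\,\E|X_{t-j}-\widetilde X_{t-j}(u)|+\E\big|(F_{\theta_t}-F_{\theta^*(u)})(\widetilde\bX(u),\xi_1)\big| .
\]
The last term tends to $0$ by (i), (ii) and dominated convergence. Since $b_j(t)\le\bar b_j$, we get $e\le Be$, so $e=0$. The second claim follows from (iii) and Fatou's lemma.
\end{proof}

From now on (A$(r)$) is in force.

\subsection{The resolvent and a drift inequality}
Let $\mathbf B$ be the $n\times n$ matrix with $\mathbf B_{t,t-j}=b_j(t)$ for $1\le j<t$, and zeros elsewhere. Let $R=\sum_{i\ge0}\mathbf B^i$. If $z\le f+\mathbf Bz$ coordinatewise, then $z\le Rf$. For $L\ge1$ define
\[
\mathcal W_L=\Big\{c\in\R^n:\ \max_t|c_t|\le1,\ \sum_t|c_t|\le L\Big\}.
\]

\begin{lem}\label{res}
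The row sums and the column sums of $R$ are bounded independently of $n$. In particular $R^\top\mathcal W_L\subset C\,\mathcal W_L$.
\end{lem}
\begin{proof}
The row sums are at most $1/(1-B)$. Let $f\ge0$ and $z=Rf=f+\mathbf Bz$. Let $\sigma_i$ be the sum of the $z_t$ for which $t/n$ lies in the first $i$ intervals of the partition of Section \ref{prel}. The coefficients are constant on each interval, so $\sigma_i-\sigma_{i-1}\le\sum_tf_t+B\sigma_i$. There are finitely many intervals, hence $\sum_tz_t\le C\sum_tf_t$.
\end{proof}

For $1\le s<r$ and $A\ge1$, define
\[
\phi_A(x)=A^{s-r}|x|^r\ \text{ if }|x|\le A,\qquad\phi_A(x)=\frac rs|x|^s-\Big(\frac rs-1\Big)A^s\ \text{ if }|x|>A.
\]
Then $|x|^s\1_{|x|>A}\le\phi_A(x)\le\frac rs|x|^s$. So, uniformly in $A$, the array $\phi_A(X_t)$ is $(r/s)$-dominated and its $(r/s)$-th powers are uniformly integrable.

\begin{lem}\label{drift}
For nonnegative $c\in\mathcal W_L$,
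\[
\sum_tc_t\phi_A(X_t)\le CLA^{s-r}+\sum_t(R^\top c)_t\big(\phi_A(X_t)-\E_{t-1}\phi_A(X_t)\big).
\]
\end{lem}
\begin{proof}
The function $\phi_A$ is convex and vanishes at $0$. The function $z\mapsto\phi_A(z^{1/r})$ is increasing, concave, and at most $A^{s-r}z$. Two applications of Jensen's inequality give
\[
\E_{t-1}\phi_A(X_t)\le\phi_A\Big(C+\sum_jb_j(t)|X_{t-j}|\Big)\le\Big(\frac C{1-B}\Big)^rA^{s-r}+\sum_jb_j(t)\phi_A(X_{t-j}).
\]
Add the martingale difference to both sides, apply $R$, and sum against $c$.
\end{proof}

\subsection{A Fuk--Nagaev inequality}
For martingale differences $D_t$, write $M^*=\max_i|\sum_{t\le i}D_t|$, $s_t=\E_{t-1}D_t^2$ and $V=\sum_ts_t$. We use two classical inequalities.

Freedman's inequality \cite{F} states that $\P(M^*>x)\le2\exp(-x^2/(2v+2xy/3))$ if $|D_t|\le y$ and $V\le v$.

Burkholder's inequality \cite[Theorem 21.1]{B} states that $\E f(M^*)\le C\,\E f(\sqrt V)+C\,\E f(\max_t|D_t|)$ for every continuous nondecreasing $f$ with $f(0)=0$ and $f(2z)\le cf(z)$, where $C$ depends only on $c$. For $q>2$ and $f(z)=\min(1,z/x)^{2q-2}$ it gives
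\begin{equation}\label{burk}
\P(M^*>x)\le C\,\E\min(1,V/x^2)^{q-1}+Cx^{-q}\sum_t\E|D_t|^q .
\end{equation}

\begin{lem}\label{ML}
Let $q>2$ and $v>0$. Suppose that $\sum_t\E|D_t|^q\le\Lambda$ and $\P(V>v+z)\le\Lambda z^{-q/2}$ for all $z>0$. Then for all $x>0$,
\[
\P(M^*>3x)\le2e^{-x^2/(4v)}+C_q\Lambda x^{-q}.
\]
\end{lem}
\begin{proof}
Put $y=v/x$ and $\iota_t=\1\{s_1+\dots+s_t\le v\}$, which is predictable. Write $D_t$ as the sum of three martingale differences: the conditionally centred versions of $\iota_tD_t\1_{|D_t|\le y}$ and of $\iota_tD_t\1_{|D_t|>y}$, and $(1-\iota_t)D_t$. Let $V_1,V_2,V_3$ be their total conditional variances.

For the first part, $V_1\le v$ and the increments are at most $2y$. Freedman's inequality gives the exponential term.

For the second part, $V_2\le v$ and $\E V_2\le y^{2-q}\Lambda$. Hence
\[
\E(V_2/x^2)^{q-1}\le v^{q-2}y^{2-q}\Lambda x^{2-2q}=\Lambda x^{-q},
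\]
and we apply \eqref{burk}.

For the third part, $V_3\le(V-v)_++\max_ts_t$ and $\sum_t\E s_t^{q/2}\le\Lambda$. So $\P(V_3>z)\le C\Lambda z^{-q/2}$, and
\[
\E\min(1,V_3/x^2)^{q-1}\le C\Lambda x^{-q}\int_0^1z^{q/2-2}\,dz .
\]
The integral is finite because $q>2$, and \eqref{burk} applies again.
\end{proof}

\begin{prop}\label{FN}
Let $(Y_t)$ be real and $q$-dominated, let $c\in\mathcal W_L$, and put $D_t=c_t(Y_t-\E_{t-1}Y_t)$. Then for all $x>0$,
\begin{equation}\label{fn}
\P(M^*>x)\le C_1Lx^{-q}+4e^{-x^2/(C_2L)} .
\end{equation}
If the $|Y_t|^q$ are uniformly integrable, $C_1$ can be made arbitrarily small by enlarging $C_2$. The constants depend on $Y$ only through its domination bound and its modulus of uniform integrability.
\end{prop}
\begin{proof}
We prove the second statement. The first is obtained by skipping the truncation and reading $\varepsilon$ as a fixed constant.

Fix $\varepsilon>0$. Since $\sum c_t^2\le L$, Azuma's inequality deals with $Y_t\1_{|Y_t|\le A}$ for any fixed $A$. We may therefore assume that $\sum_t\E|D_t|^q\le\varepsilon L$. If $q\le2$, the inequalities of Doob and of von Bahr and Esseen give $\P(M^*>x)\le2\varepsilon Lx^{-q}$.

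Now let $q>2$, and assume that the proposition holds for the exponent $q/2$. Put $s=2r/q\in[2,r)$. Domination and Jensen's inequality give
\[
V\le CL+C\sum_t|c_t|\sum_jw_j|X_{t-j}|^s\le CL+C\sum_tc'_t\,\phi_1(X_t)
\]
for some nonnegative $c'\in\mathcal W_L$. By Lemmas \ref{res} and \ref{drift}, $V\le CL+CM'$, where $M'$ is a sum of the type considered in the proposition, built on $\phi_1(X_t)$. This array is $(q/2)$-dominated, with uniformly integrable $(q/2)$-th powers. Thus
\[
\P(V>CL+y)\le\varepsilon Ly^{-q/2}+4e^{-y^2/(C_\varepsilon L)},\qquad y>0.
\]
When $y\ge C'L$ and $C'$ is large, the last term is at most $4e^{-C'y/C_\varepsilon}\le\varepsilon y^{-q/2}$. So Lemma \ref{ML} applies with $v=(C+C')L$ and $\Lambda=2\varepsilon L$. Induction on $\lceil\log_2q\rceil$ completes the proof.
\end{proof}

Cut $\{1,\dots,n\}$ into blocks of length $\lceil L\rceil$, where $L\le n$, and take a union bound. For any $q$-dominated $Y$ we obtain
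\begin{equation}\label{max}
\big\|(Y_t-\E_{t-1}Y_t)_t\big\|_{[L]}=O_\P\Big(\frac{n^{1/q}}L+\sqrt{\frac{\log(2n/L)}L}\Big).
\end{equation}
Apply the same union bound to Lemma \ref{drift}. For $1\le s<r$, $A\ge1$ and $\varepsilon>0$, we get with probability at least $1-\varepsilon$,
\begin{equation}\label{tail}
\big\||X|^s\1_{|X|>A}\big\|_{[L]}\le CA^{s-r}+\varepsilon\frac{n^{s/r}}L+C_\varepsilon\sqrt{\frac{\log(2n/L)}L}.
\end{equation}
The constants do not depend on $A$.

\begin{cor}\label{lipcor}
Let the functions $G_t$ be $1$-Lipschitz for $|\cdot|_w$, and let $I\subset\{1,\dots,n\}$ have at most $L$ points. Then $Z=\sum_{t\in I}G_t(\bX_t)$ satisfies, for all $\varepsilon,x>0$,
\[
\P(|Z-\E Z|>x)\le\varepsilon Lx^{-r}+4e^{-x^2/(C_\varepsilon L)}.
\]
\end{cor}
\begin{proof}
We use the decomposition of \cite{DeF,DoF}. Fix $X_1,\dots,X_{i-1}$, and continue the chain from two values $x,x'$ at time $i$ with the same innovations. By (i), the expected distance at time $t$ is at most $R_{t,i}|x-x'|$.

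Hence $\E_iZ$ is Lipschitz in $X_i$ with constant $c_i=(R^\top c')_i$, where $c'_i=\sum_{t\in I,\,t\ge i}w_{t+1-i}$. By Lemma \ref{res}, $c\in C\mathcal W_L$. It follows that $\E_iZ-\E_{i-1}Z=c_iY_i$, with $\E_{i-1}Y_i=0$ and $|Y_i|\le|X_i|+\E_{i-1}|X_i|$. Apply Proposition \ref{FN} with $q=r$.
\end{proof}

\subsection{A uniform law of large numbers}
Let $W(u)=\{1\le t\le n:|v_t(u)|\le1\}$. For $G\in\mathcal C_p$ with $p\le r$, put $\bar G(u,\theta)=\E G(\widetilde\bX(u),\theta)$.

\begin{prop}\label{lln}
The function $\bar G$ is continuous, and $\E G(\bX_t,\theta)-\bar G(t/n,\theta)\to0$ as $t\to\infty$, uniformly in $n\ge t$ and $\theta$. For any bounded equicontinuous family of maps $(a,P):[-1,1]\to\R\times\Theta$, and each $u$,
\[
\sup_{(a,P)}\frac1m\Big|\sum_{t\in W(u)}a(v_t)\big\{G(\bX_t,P(v_t))-\bar G(u,P(v_t))\big\}\Big|\xrightarrow{\ \P\ }0 .
\]
Under \eqref{band1}, the same holds for the supremum over $u\in[0,1]$.
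\end{prop}
\begin{proof}
\emph{Reduction.} Choose a weight $w'\ge w$ with $w'_j/w_j\to\infty$. Given $A\ge1$, put $N=2(1+A^p\sum_jw'_j)$. The set $\mathcal K=\{|x|^p_{w',p}\le N\}$ is compact in $\mathbb X_{w,p}$. Outside $\mathcal K$ we have
\[
1+|x|_{w',p}^p\le2\zeta_A(x),\qquad\text{where }\zeta_A(x)=\sum_jw'_j|x_j|^p\1_{|x_j|>A}.
\]
Let $\pi$ set the coordinates of large index to zero and clip the others at a large level. Then $\pi$ is uniformly close to the identity on $\mathcal K$, and $G(\pi x,\theta)$ is a uniform limit of Lipschitz functions. So for every $\varepsilon>0$ there is a bounded Lipschitz function $G'$ of $\theta$ and finitely many coordinates such that
\[
|G-G'|\le\varepsilon+C\zeta_A ,
\]
with $C$ independent of $A$ and $\varepsilon$.

By uniform integrability, $\E\zeta_A(\bX_t)$ and $\E\zeta_A(\widetilde\bX(u))$ tend to $0$ uniformly as $A\to\infty$. Under \eqref{band1} we have $p<r$, and \eqref{tail} gives $\|\zeta_A(\bX)\|_{[m]}\le CA^{p-r}+o_\P(1)$. It is therefore enough to treat $G=G'$.

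\emph{Means.} By Lemma \ref{stat}, $\E G(\bX_{t_n},\theta)\to\bar G(u,\theta)$ whenever $t_n\to\infty$ and $t_n/n\to u$. This holds for all such sequences, and $G$ is Lipschitz in $\theta$. The first two claims follow by a subsequence argument.

\emph{Fluctuations.} Use blocks of length $L=\lfloor m/J\rfloor$, with $J$ large and fixed. On each block, replace $a$ by a constant and $P$ by a point of a finite net of $\Theta$. By equicontinuity, the resulting error and the contribution of the two incomplete blocks are as small as we wish.

It remains to control $L^{-1}\sum_{t\in I}(G(\bX_t,\theta)-\E G(\bX_t,\theta))$ for a fixed $\theta$ and a block $I$. By Corollary \ref{lipcor}, it exceeds a fixed $\delta>0$ with probability $o(L^{1-r})$. This gives the claim for fixed $u$. Under \eqref{band1} we have $nL^{-r}=O(1)$, so a union bound over the $n/L$ blocks gives the uniform claim.
\end{proof}

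\section{Proofs for Section \ref{Mesti}}\label{proofs}
\subsection{Contrasts and consistency}
\begin{proof}[Proof of Lemma \ref{incl}]
The argument is modelled on Pietsch's domination theorem. We may assume $\alpha_j>0$. Put $\Delta(x,y)=\sup_\theta|G(x,\theta)-G(y,\theta)|$. For a finitely supported positive measure $\lambda$ on $\R^\infty\times\R^\infty$, put
\[
N(\lambda)=\sup_j\int(1+|x_j|^p+|y_j|^p)\,d\lambda .
\]
If $N(\lambda)=1$, complete $\lambda$ to a probability by an atom at $(0,0)$. Then \eqref{Lip} and the inequalities of H\"older and Young give
\[
\int\Delta\,d\lambda\le\varepsilon N(\lambda)+C_\varepsilon\int|x-y|^p_{\alpha,p}\,d\lambda .
\]
By homogeneity this holds for every $\lambda$.

For any finite set of pairs, the minimax theorem now provides a sequence $w^\varepsilon\ge0$ of sum at most $1$ such that, on this set,
\[
\Delta(x,y)\le\varepsilon\Big(1+\sum_jw^\varepsilon_j(|x_j|^p+|y_j|^p)\Big)+C_\varepsilon|x-y|_{\alpha,p}^p .
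\]
Such sequences form a compact set in the product topology, so a single $w^\varepsilon$ serves for all pairs. Take $\varepsilon_i=4^{-i}$ and $w=\alpha+\sum_{i\ge0}2^{-i}w^{\varepsilon_i}$. For every $i$,
\[
\Delta(x,y)\le2^{-i}(1+|x|^p_{w,p}+|y|^p_{w,p})+C_i|x-y|^p_{w,p}.
\]
So $G$ has the required growth, and it is uniformly continuous in $x$ on bounded sets, uniformly in $\theta$. It thus extends continuously to $\mathbb X_{w,p}\times\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The function $\Delta(u,\theta)=\bar\Phi(u,\theta)-\bar\Phi(u,\theta^*(u))$ is continuous and nonnegative. Compare $\widehat P_u$ with the constant polynomial $\theta^*(u)$. Proposition \ref{lln} gives
\[
\frac1m\sum_tK(v_t)\Delta(u,\widehat P_u(v_t))\le o_\P(1).
\]
For $h\le1/2$, the points $v_t$ fill at least one half of $[-1,1]$ with mesh $1/m$. Hence
\[
\min_\pm\int_0^1K(\pm v)\,\Delta\big(u,\widehat P_u(\pm v)\big)\,dv\le o_\P(1).
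\]
As a function of $(u,P)$, the left side is continuous on the compact set $[0,1]\times\mathcal P$, and it vanishes only if $P\equiv\theta^*(u)$. Therefore $\sup_{|v|\le1}|\widehat P_u(v)-\theta^*(u)|\to0$ in probability. Under \eqref{band1}, every step is uniform in $u$.
\end{proof}

\subsection{Linearization}
Write $\widehat P_u=\widehat\beta\psi$ and $\bar P_u=\bar\beta\psi$, with $d\times(\ell+1)$ matrices $\widehat\beta$ and $\bar\beta$. Put $K_t=K(v_t)$, $\psi_t=\psi(v_t)$ and
\[
\mu_n=\frac1m\sum_tK_t\psi_t\psi_t^\top,\qquad\Xi(u)=\frac1m\sum_tK_tS_t\psi_t^\top,\qquad\delta_u(v)=\bar P_u(v)-\theta^*(u+hv).
\]
For large $n$, $\mu_n^{-1}$ is bounded uniformly in $u$. Also $\mu_n=\mu+O(1/m)$ for $u\in[h,1-h]$.

Least squares reproduces the Taylor polynomial of $\theta^*$. So $h^{-\rho}\delta_u$ is bounded and $\bar\rho$-H\"older, uniformly in $u$ and $n$, where $\bar\rho=\min(\rho,1)$. Moreover $\sum_tK_t\delta_u(v_t)\psi_t^\top=0$. Functions of $v$ defined only on part of $[-1,1]$ are extended by constants.

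By the preceding proof, $\widehat P_u$ is interior to $\mathcal P$ with probability tending to one. Then $\sum_tK_t\partial_\theta\Phi(\bX_t,\widehat P_u(v_t))\psi_t^\top=0$. Let $H_t(u)$ be the mean of $\partial^2_\theta\Phi(\bX_t,\cdot)$ on the segment from $\theta_t$ to $\widehat P_u(v_t)$. For any matrix $\Gamma'$,
\[
\Gamma'(\widehat\beta-\bar\beta)\mu_n=-\Xi(u)-\frac1m\sum_tK_t\big(H_t(u)-\Gamma'\big)\big\{(\widehat\beta-\bar\beta)\psi_t+\delta_u(v_t)\big\}\psi_t^\top .
\]
Let $\epsilon(u,\Gamma')$ be the maximum of $|m^{-1}\sum_{t\in W(u)}a(v_t)(H_t(u)-\Gamma')|$, as $a$ ranges over the entries of $K\psi\psi^\top$ and $h^{-\rho}K\delta_u\psi^\top$. If $\Gamma'^{-1}$ is bounded and $\epsilon(u,\Gamma')$ is small, the identity gives
\begin{equation}\label{bah}
\big|\widehat\beta-\bar\beta+\Gamma'^{-1}\Xi(u)\mu_n^{-1}\big|\le C\,\epsilon(u,\Gamma')\big(|\Xi(u)|+h^\rho\big).
\end{equation}
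Apply Proposition \ref{lln} to $\partial^2_\theta\Phi$, along the convex combinations of $\theta^*(u+h\,\cdot)$ with polynomials close to $\theta^*(u)$. Together with consistency, this shows that $\epsilon(u,\Gamma(u))=o_\P(1)$, uniformly in $u$ under \eqref{band1}.

\begin{proof}[Proof of Theorem \ref{th2}]
By orthogonality, $\Xi(u)=O_\P(m^{-1/2})$. So \eqref{bah} gives
\[
\sqrt m\,(\widehat\theta(u)-\bar\theta(u))=-\Gamma(u)^{-1}m^{-1/2}\sum_tK^*(v_t)S_t+o_\P(1).
\]
Apply Proposition \ref{lln} to bounded continuous truncations of $\partial_\theta\Phi\,\partial_\theta\Phi^\top$, with $P(v)=\theta^*(u+hv)$. Uniform integrability of $|S_t|^2$ removes the truncation, so that
\[
\frac1m\sum_tK^*(v_t)^2S_tS_t^\top\xrightarrow{\ \P\ }\|K^*\|_2^2\,\Sigma(u).
\]
It also gives $m^{-1}\E\max_{t\in W(u)}|S_t|^2\to0$. These two facts are the hypotheses of the martingale central limit theorem \cite{McL}.
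\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Summation by parts gives $\sup_u|\Xi(u)|\le C\|S\|_{[m]}$. Combine this with \eqref{max} and \eqref{bah}. The bound obtained holds for $\sup_u\max_{t\in W(u)}|\widehat P_u(v_t)-\theta_t|$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}
Condition \eqref{band2} forces $\tau<1$ and $h\le n^{-a}$ for some $a>0$. Put
\[
J=\lceil(\log n)^{3/\bar\rho}\rceil,\qquad L=\lfloor m/J\rfloor,\qquad\eta=J^{-3},
\]
so that $\eta L\ge n^\tau/C$. Let $I_i=\{(i-1)L+1,\dots,iL\}$ for $1\le i\le n/L$. A window $W(u)$ meets $O(J)$ of these blocks. A quantity is called \emph{polylogarithmic} if it is bounded by a power of $\log n$.

\medskip\noindent\emph{Step 1: truncation.}
Let $Y_t$ be either $\bar H_t=1+|\bX_t|_{w,p}^p$ or $|S_t|^2$. It is $q$-dominated with $q=r/p$ or $q=\nu/2$, so $1/q\le\tau$. By \eqref{max} and \eqref{tail}, $\|Y\|_{[L]}=O_\P(1)$. We claim that for some polylogarithmic $A$,
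\begin{equation}\label{trunc}
\max_t\E\big[Y_t\1_{|\bX_t|_w>A}\big]=O(\eta),\qquad\big\|Y\1_{|\bX|_w>A}\big\|_{[L]}=O_\P(\eta).
\end{equation}
Put $s=r/q$ and $U_t=1+\sum_jw'_j|X_{t-j}|^s$. Choose the weight $w'$ so that $(\E_{t-1}Y_t^q)^{1/q}$ and $\E_{t-1}|\bX_t|_w$ are at most $CU_t$. For $A_0\ge1$, the inequalities of H\"older and Markov give
\[
\E_{t-1}\big[Y_t\1_{|\bX_t|_w>A}\big]\le CU_t\min(1,U_t/A)^{1-1/q}\le CA_0^{2s}A^{1/q-1}+C\sum_jw'_j|X_{t-j}|^s\1_{|X_{t-j}|>A_0}.
\]
For the last inequality, consider separately the cases where the last sum is smaller or larger than $A_0^s$. Choose $A_0^{s-r}=\eta$, and then $A$ with $A_0^{2s}A^{1/q-1}\le\eta$. The claim follows from \eqref{max} and \eqref{tail}.

Let $G$ be $\partial^2_\theta\Phi$ or $\partial_\theta\Phi\,\partial_\theta\Phi^\top$. Multiply it by a piecewise linear function of $|x|_w/A$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. By (R), the result $G^A$ is Lipschitz in $(x,\theta)$ with a polylogarithmic constant $\Lambda\ge1$. Since $\tau\ge2/r$, Corollary \ref{lipcor} shows that the block averages of $G^A(\bX_t,\theta_t)$ are all within $o_\P(\eta)$ of their means.

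Let $\Gamma_i$ and $\Sigma_i$ be the averages over $I_i$ of $\E\,\partial^2_\theta\Phi(\bX_t,\theta_t)$ and $\E S_tS_t^\top$. With \eqref{trunc}, we obtain
\begin{equation}\label{blocks}
\max_i\Big|\frac1L\sum_{t\in I_i}\partial^2_\theta\Phi(\bX_t,\theta_t)-\Gamma_i\Big|+\max_i\Big|\frac1L\sum_{t\in I_i}S_tS_t^\top-\Sigma_i\Big|=O_\P(\eta).
\end{equation}
By Proposition \ref{lln} and the bound $\sup\|S_t\|_\nu<\infty$, the function $\Sigma$ is continuous, and $(\Gamma_i,\Sigma_i)-(\Gamma,\Sigma)(iL/n)\to0$ uniformly in $i$. This convergence has no rate. The next step makes up for that.

\medskip\noindent\emph{Step 2: the means vary slowly outside a few blocks.}
Let $X'$ solve \eqref{model} with the innovations $(\xi_{t+L})$, and put $e_t=\E|X_{t+L}-X'_t|$ for $t\le n-L$. Then $e_t=0$ for $t\le-L$, and $e_t\le C$ for $-L<t\le0$. For $t\ge1$, (R) gives
\[
e_t\le Ch^{\bar\rho}+\sum_jb_j(t)e_{t-j}.
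\]
The terms with $j\ge t$ have total sum at most $CL$. By Lemma \ref{res}, $e_t\le Ch^{\bar\rho}+e'_t$, where $e'_t\ge0$ and $\sum_te'_t\le CL$.

Since $X'$ has the law of $X$, the averages of $\E G^A(\bX_t,\theta_t)$ over $I_i$ and $I_{i+1}$ differ by at most $C\Lambda(h^{\bar\rho}+g_i)$, where $g_i\ge0$ and $\sum_ig_i\le C$. Call $I_i$ \emph{bad} if $g_i>\eta/(J\Lambda)$. The number of bad blocks is polylogarithmic.

Let $\mathcal E$ be the set of $u\in[h,1-h]$ whose window meets a bad block or is not covered by the blocks. This set is deterministic, and it is covered by polylogarithmically many intervals of length $h$. For $u\notin\mathcal E$, fix a block $I_{i(u)}$ that meets $W(u)$. Every block $I_i$ that meets $W(u)$ then satisfies
\begin{equation}\label{slow}
|\Gamma_i-\Gamma_{i(u)}|+|\Sigma_i-\Sigma_{i(u)}|\le C\eta .
\end{equation}

\noindent\emph{Step 3: reduction to block sums.}
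By the proof of Theorem \ref{th3}, $\widehat P_u(v_t)-\theta_t=O_\P(\sqrt{\log n/m})$ uniformly. Using \eqref{trunc} and the Lipschitz constant $\Lambda$, we see that replacing $\widehat P_u(v_t)$ by $\theta_t$ changes the Hessians by $O_\P(\eta)$ on average over $W(u)$.

Next, $\max_t\bar H_t=O_\P(n^{p/r})$. So the mean square change of the scores over $W(u)$ is
\[
O_\P\Big(\frac{\log n}m\,\max_t\bar H_t\,\|\bar H\|_{[L]}\Big)=O_\P\big((\log n)^{-11}\big).
\]
All the weight functions $a$ involved oscillate by $O(J^{-\bar\rho})=O((\log n)^{-3})$ on a block. By \eqref{blocks} and \eqref{slow}, uniformly in $u\notin\mathcal E$,
\[
\epsilon(u,\Gamma_{i(u)})+|\widehat\Gamma(u)-\Gamma_{i(u)}|+|\widehat\Sigma(u)-\Sigma_{i(u)}|=O_\P\big((\log n)^{-3}\big).
\]
The same argument shows that $(\widehat\Gamma,\widehat\Sigma)\to(\Gamma,\Sigma)$ in probability, uniformly on all of $[h,1-h]$.

Define
\[
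\Psi_i=(Q\Gamma_i^{-1}\Sigma_i\Gamma_i^{-1}Q^\top)^{-1/2}Q\Gamma_i^{-1},\qquad N_i=\Psi_i\sum_{t\in I_i}S_t ,
\]
so that $\Psi_i\Sigma_i\Psi_i^\top=\mathrm{Id}_k$. By \eqref{bah}, uniformly in $u\notin\mathcal E$,
\[
\|K^*\|_2\,T(u)=-\Psi_{i(u)}m^{-1/2}\sum_tK^*(v_t)S_t+O_\P(1/\log n).
\]
By \eqref{max}, $L\|S\|_{[L]}=O_\P(\sqrt{L\log n})$. Since $K^*$ is Lipschitz on $\R$, summation by parts lets us replace $K^*(v_t)$ by $K^*(v_{iL})$ on $I_i$, at a cost $O_\P(\sqrt{\log n/J})$. By \eqref{slow}, replacing $\Psi_{i(u)}$ by $\Psi_i$ costs $O_\P(\eta\sqrt{J\log n})$. Hence, uniformly in $u\notin\mathcal E$,
\begin{equation}\label{red}
\|K^*\|_2\,T(u)=-m^{-1/2}\sum_iK^*(v_{iL})N_i+O_\P(1/\log n).
\end{equation}

\noindent\emph{Step 4: Gaussian coupling.}
Only laws matter. So we may take as $t$-th innovation the path of increments of a Brownian motion on $[t-1,t]$, and let $\xi_t$ be a function of this path. Let $\mathcal M$ be the martingale obtained by conditioning $\sum_iN_i$ on the Brownian filtration. It is continuous, and its increment on $[t-1,t]$ is $\Psi_iS_t$ for $t\in I_i$.

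The matrices $\langle\mathcal M\rangle_t-\langle\mathcal M\rangle_{t-1}-\Psi_iS_tS_t^\top\Psi_i^\top$ are martingale differences. By the conditional Burkholder--Davis--Gundy inequality, they are $(\nu/2)$-dominated. Put $\eta'=J^{-2}$. By \eqref{max} and \eqref{blocks}, with probability tending to one,
\begin{equation}\label{good}
\max_i\big|\langle\mathcal M\rangle_{iL}-\langle\mathcal M\rangle_{(i-1)L}-L\,\mathrm{Id}_k\big|<\eta'L .
\end{equation}

Within the $i$-th block, stop $\mathcal M$ as soon as the increment of its bracket has an eigenvalue equal to $(1+\eta')L$. Let $N'_i$ be the stopped increment and $B_i$ its bracket. Let the $\zeta_i$ be standard Gaussian vectors, independent of each other and of everything else. Define $Z_i$ by
\[
\sqrt{(1+\eta')L}\;Z_i=N'_i+\big((1+\eta')L\,\mathrm{Id}_k-B_i\big)^{1/2}\zeta_i .
\]
For $y\in\R^k$, the variable $\exp(\sqrt{-1}\,y^\top N'_i+y^\top B_iy/2)$ is the terminal value of a bounded martingale started at $1$. Integrating first in $\zeta_i$, we find that $Z_i$ is standard Gaussian given the preceding blocks. Thus the $Z_i$ are i.i.d.

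On the event \eqref{good} no stopping occurs, so $\max_i|N_i-\sqrt LZ_i|=O_\P(\sqrt{\eta'L\log n})$. Replacing $N_i$ by $\sqrt LZ_i$ in \eqref{red} therefore costs $O_\P(\sqrt{\log n/J})$.

Interpolate the sums of the $-\sqrt LZ_i$ by independent Brownian bridges. This gives a standard $k$-dimensional Brownian motion $\mathcal B$, whose oscillations on the blocks are $O_\P(\sqrt{L\log n})$. Integrating by parts, we get
\begin{equation}\label{gauss}
\sup_{u\notin\mathcal E}|T(u)-\mathcal Y(u/h)|=O_\P(1/\log n),\qquad\mathcal Y(x)=\frac1{\sqrt m\,\|K^*\|_2}\int K^*(y/m-x)\,d\mathcal B(y).
\end{equation}

\noindent\emph{Step 5: conclusion.}
The coordinates of $\mathcal Y$ are independent, continuous, centred stationary Gaussian processes. Their covariance is less than $1$ for $x\ne0$, vanishes for $|x|\ge2$, and equals $1-\lambda x^2/2+o(x^2)$ near $0$, where $\lambda=\|(K^*)'\|_2^2/\|K^*\|_2^2$. For such processes, as $N\to\infty$,
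\[
\frac12\sup_{0\le x\le N}|\mathcal Y(x)|^2-\log N-\frac{k-1}2\log\log N-\log\frac{\sqrt{\lambda/\pi}}{\mathsf G(k/2)}
\]
converges in law to the standard Gumbel distribution \cite{Li,TH}. We use this with $N=1/h-2$.

It remains to discard $\mathcal E$. The windows $W(u)$, $u\in\mathcal E$, are covered by polylogarithmically many intervals of length $m$. So \eqref{fn} and summation by parts give $\sqrt m\sup_{\mathcal E}|\Xi|=O_\P(\sqrt{\log\log n})$. Apply \eqref{bah} with $\Gamma'=\Gamma(u)$, and recall that $mh^{2\rho}=O(\log n)$. We obtain $\sup_{\mathcal E}|T|=o_\P(\sqrt{\log n})$. Gaussian concentration gives the same bound for $\sup_{u\in\mathcal E}|\mathcal Y(u/h)|$.

The supremum of $|\mathcal Y(u/h)|$ over $[h,1-h]$ is of exact order $\sqrt{\log n}$. Hence, with probability tending to one, removing $\mathcal E$ changes neither supremum. By \eqref{gauss}, their squares differ by $O_\P((\log n)^{-1/2})$. This proves the theorem. \qed

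\subsection{Proof of Proposition \ref{sharp}}
In model \eqref{cex}, $\widehat\theta(u)$ is the projection on $[1/2,2]$ of $\sum_tK(v_t)|\xi_t|^p/\sum_tK(v_t)$.

Suppose that $y_n\ge1$ and $\liminf y_n/n^{p/r}=0$. Choose $n_1<n_2<\dots$ with $y_{n_i}^{r/p}\le8^{-i}n_i$, and give $|\xi_0|^p$ the mass $2^i/n_i$ at the point $y_{n_i}$. These atoms contribute at most $1/3$ to the total mass, to $\E|\xi_0|^p$ and to $\E|\xi_0|^r$. Put the remaining mass at one point, chosen so that $\E|\xi_0|^p=1$. Along $(n_i)$, with probability tending to one, some $t\in[n/3,2n/3]$ satisfies $|\xi_t|^p=y_n$.

For part 1, take $y_n=Cm$ with $C$ large. At $u=t/n$ the weighted mean exceeds $2$, so $Z_n=1$.

For part 2, pass to a subsequence on which $m\log(1/h)=o(n^{2/\nu})$. On it, $\log(1/h)$ is of order $\log n$. Choose $y_n=o(n^{1/\nu})$ with $y_n/\sqrt{m\log n}\to\infty$. For $Y\ge0$ and $\lambda>0$ we have $\E e^{-\lambda Y}\le\exp(-\lambda\E Y+\lambda^2\E Y^2/2)$. By Chernoff's bound and a union bound, with probability tending to one,
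\[
\sum_{t'\ne t}K\Big(\frac{t'-t}m\Big)\big(|\xi_{t'}|^p-1\big)\ge-C\sqrt{m\log n}\qquad\text{for all }t .
\]
So $Z_n\ge\min(1,y_n/(Cm))$ along $(n_i)$, with probability tending to one. This is of larger order than $\sqrt{\log n/m}$, which tends to $0$ by \eqref{band1}. \qed

\end{document}
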